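# Complete One-Loop Muon g−2 With Partial Compositeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the one-loop lepton dipole moments in deconstructed composite Higgs models, keeping the Goldstone nature of the Higgs and every fermion and vector resonance. At leading order in the elementary couplings, the result is exact in $v/f$ and holds for any coset, number of sites and flavor structure. The link-field loops reduce to a group factor acting on the lepton mass matrix. The vector resonances do not decouple, and they can reverse the sign obtained without them. For $SO(5)/SO(4)$ with partners in the $\mathbf 5$, coupled to each other by one Higgs Yukawa term, we find $\delta a_\mu\le m_\mu^2/(16\pi^2f^2)$ for any number of sites, under a simple condition on the hopping terms. With one composite site, the coefficient fills exactly the interval $(-169/27,\,1]$. We also give the closed form with Yukawa terms of both chiralities, and a two-site model whose dipole is aligned with the masses without any flavor symmetry.

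## 1 Introduction

The dipole moments of the charged leptons are described by one flavor matrix $\mathcal D$,

$$
\mathcal L\supset \frac{e}{64\pi^2}\,\mathcal D_{ij}\,\bar\ell_{iL}\sigma_{\rho\lambda}\ell_{jR}F^{\rho\lambda}+{\rm h.c.},\qquad \delta a_\mu=\frac{m_\mu}{16\pi^2}\,{\rm Re}\,\mathcal D_{\mu\mu}. \tag{1}
$$

In the mass basis, its imaginary diagonal entries give electric dipole moments (EDMs), and its off-diagonal entries give decays such as $\mu\to e\gamma$.

In 2021 the measured $a_\mu$ exceeded the Standard Model (SM) value by $(251\pm59)\times10^{-11}$ [1]. With the final Fermilab result and the lattice-based SM prediction [2], the difference is

$$
\delta a_\mu^{\rm exp}=(38\pm63)\times10^{-11}. \tag{2}
$$

Xu and Zheng [3] proposed that composite muon partners explain the earlier excess. They treat the Higgs as a doublet with linear Yukawa couplings, and neglect its non-linear interactions and the vector resonances. In that approximation the problem is the one of vectorlike leptons [4, 5], which has now been taken to next-to-leading order [6]. Vector resonances have been included for a Higgs that is not a Goldstone boson, in a two-site model [7] and in warped space [8].

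For a Goldstone Higgs, the closest work is by Antipin, De Curtis, Redi and Sacco [9]; see also [10]. They compute the $h$, $W$ and $Z$ loops of one partner multiplet. Their result depends on the regulator when derivative couplings are present. They leave open the spin-1 resonances, other representations and cosets, and towers of states.

We treat all of these in the deconstructed models of [11, 12]. It is convenient to write

$$
\delta a_\mu=c\,\frac{m_\mu^2}{16\pi^2f^2}=7.07\times10^{-11}\,c\left(\frac{\rm TeV}{f}\right)^2, \tag{3}
$$

where $f$ is the Higgs decay constant. Power counting only suggests that $c$ is of order one. We compute $c$ and derive bounds on it that do not depend on the resonance masses. To our knowledge, neither the complete result nor such bounds have been given before.

Sec. 2 defines the models. Sec. 3 derives the dipole matrix and the bounds. Sec. 4 connects them to Higgs and flavor constraints, Sec. 5 gives numerical values, and Sec. 6 concludes.

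## 2 Partial Compositeness

Consider a chain of sites $j=0,\dots,N$. Site 0 carries the elementary fields. On each composite site $j\ge1$, a copy of $\mathcal G$ is gauged with coupling $g_j$. Neighboring sites are joined by link fields $U_j$, and a field $\Phi$ breaks $\mathcal G\to\mathcal H$ on the last site:

$$
U_j=e^{i\pi_j^AT^A/f_j},\qquad \Phi=e^{i\pi^{\hat a}T^{\hat a}/f_\Phi}. \tag{4}
$$

The fields $\pi$ are canonically normalized, and hatted indices label broken generators. Besides the usual kinetic terms, the Lagrangian contains

$$
\begin{aligned}
-\mathcal L={}&\sum_{j=1}^{N-1}\left(\bar L_{jL}M_jL_{jR}+\bar E_{jL}M_j'E_{jR}\right)+\bar\Psi_L\Phi\,\mathcal M\,\Phi^\dagger\Psi_R\\
&-\sum_{j=1}^{N}\left(\bar L_{j-1,L}\Delta_jU_jL_{jR}+\bar E_{jL}U_j^\dagger\Delta_j'E_{j-1,R}\right)+{\rm h.c.}
\end{aligned} \tag{5}
$$

The ingredients are as follows.

- $L_{0L}$ and $E_{0R}$ are the elementary doublets and singlets. The charged leptons lie along fixed vectors $\eta_L$ and $\eta_R$ in representations $\mathbf r_L$ and $\mathbf r_R$ of $\mathcal G$.
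- $L_j$ and $E_j$ are Dirac multiplets in these representations, with any number of flavors. The matrices $M_j,M_j',\Delta_j,\Delta_j'$ act on flavor only.
- $\Psi$ collects the multiplets on the last site, including $L_N$ and $E_N$, which may coincide. The matrix $\mathcal M$ is $\mathcal H$-invariant. All site mass matrices are invertible.
- Electric charge is $Q=Q_T+X$, where $Q_T$ generates a subgroup of $\mathcal H$ and $X$ is an extra $U(1)$ charge. There is no composite $U(1)_X$ vector unless stated.
- The limit $f_\Phi\to\infty$ gives the models of [12], in which only $\mathcal H$ is gauged on the last site.

The decay constant is given by [11]

$$
\frac1{f^2}=\frac1{f_U^2}+\frac1{f_\Phi^2},\qquad \frac1{f_U^2}=\sum_{j=1}^N\frac1{f_j^2},\qquad \zeta\equiv\frac{f^2}{f_U^2}\in(0,1]. \tag{6}
$$

A vector mass eigenstate $V$ couples to the fermions on site $j$ through $g_V=\chi_V(j)\,T^A$. Here $\chi_V(j)/g_j$ is its normalized wave function. We call the unbroken vectors $\rho$ and the broken ones $a$.

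We work to first order in each of the elementary mixings $\Delta_1$ and $\Delta_1'$, and to zeroth order in the SM gauge couplings and the Higgs mass. This is appropriate for a mostly elementary muon and resonances well above the weak scale. Nothing else in the one-loop amplitude is expanded.

Let $M$ be the mass matrix of all composite fermions. Let $u$ and $w$ be the light left- and right-handed eigenvectors, including their small composite components. Integrating out the composites gives the lepton mass matrix

$$
m=\eta_L^\dagger\,\hat m\,\eta_R,\qquad \hat m=-A\mathcal M^{-1}A', \tag{7}
$$

with $A=\Delta_1M_1^{-1}\Delta_2\cdots M_{N-1}^{-1}\Delta_N$ and $A'=\Delta_N'M_{N-1}'^{-1}\cdots M_1'^{-1}\Delta_1'$.

## 3 Muon g−2

### 3.1 One-Loop Formula

At our order, the new contributions are vertex graphs in which a heavy fermion $F$ flips the chirality. Graphs with the flip on an external leg, or with a light lepton and a heavy vector, carry at least four elementary mixings. Graphs with SM particles alone give the SM value. Bubbles built on two-Goldstone contact vertices depend only on the photon momentum and produce no dipole.

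We use the standard vertex integrals [13, 5]. Write the couplings as

$$
-\lambda_L\phi\,\bar\mu_LF_R-\lambda_R\phi^\dagger\bar F_L\mu_R+g_LV_\alpha\bar\mu_L\gamma^\alpha F_L+g_RV^\dagger_\alpha\bar F_R\gamma^\alpha\mu_R+{\rm h.c.}
$$

The boson and fermion charges satisfy $Q_B+Q_F=-1$. A massless scalar and a massive gauge boson contribute

$$
\mathcal D_\phi=\frac{\lambda_L\lambda_R}{M_F}(Q_B-Q_F),\qquad
\mathcal D_V=\frac{g_Lg_RM_F}{m_V^2}\left[Q_BF_1(x)-Q_FF_0(x)\right], \tag{8}
$$

where $x=M_F^2/m_V^2$ and

$$
F_0=\frac{x^3+3x-4-6x\ln x}{(x-1)^3},\qquad F_1=\frac{x^3-12x^2+15x-4+6x^2\ln x}{(x-1)^3}. \tag{9}
$$

The amplitude is linear in $Q_B$ and $Q_F$, so the familiar neutral-boson and neutral-fermion cases fix Eq. (8).

Define an average and a Euclidean propagator by

$$
\langle\cdots\rangle=\int_0^\infty\frac{2\tau\,d\tau}{(1+\tau)^3}(\cdots),\qquad S(s)=M(s+M^\dagger M)^{-1}. \tag{10}
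$$

Note that $\langle1\rangle=\langle1/\tau\rangle=1$. Inside an average we always set $s=\tau m_V^2$.

**Result 1.** *Let $\lambda_\phi$ be the derivative of the full fermion mass matrix with respect to the field $\phi$. Then*

$$
\mathcal D=-\sum_\phi u^\dagger\lambda_\phi(1+2Q)M^{-1}\lambda_\phi w
-3\sum_V\Big\langle u^\dagger g_V\big[Q+\tau(1+Q)\big]S(s)\,g_Vw\Big\rangle. \tag{11}
$$

*The first sum runs over all the fields $\pi$ in Eq. (4), whether eaten or not.*

*Proof.* Partial fractions give

$$
I(x)\equiv\Big\langle\frac1{\tau+x}\Big\rangle=\frac{x^2-1-2x\ln x}{(x-1)^3},\qquad F_0=1+3I,\qquad F_1=1+3\Big\langle\frac{\tau}{\tau+x}\Big\rangle. \tag{12}
$$

Summing the averaged terms over $F$ gives the second sum in Eq. (11).

For the constant terms, let $\phi$ be the Goldstone boson eaten by $V$. Gauge invariance of the mass terms implies $\lambda_L=ig_LM_F/m_V$ and $\lambda_R=-ig_RM_F/m_V$, up to terms proportional to the light mass. Hence $g_Lg_RM_F/m_V^2=\lambda_L\lambda_R/M_F$, and the constant terms equal $\mathcal D_\phi$ for the eaten field.

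The remaining Goldstone bosons, which include $h$ and the longitudinal $W$ and $Z$, complete an orthonormal basis. The sum over $\phi$ does not depend on the choice of this basis. ∎

Every term in Eq. (11) is finite and needs no regulator. For the $SO(5)$ models in the $\mathbf 5$ studied below, it is also the limit of a renormalizable theory. To see this, promote $U_j$ to a real $5\times5$ matrix and $\Phi$ to a scalar in the $\mathbf{14}$. Each extra scalar $\sigma$ adds a term of order $\lambda_L\lambda_R(M_F/m_\sigma^2)\ln(m_\sigma^2/M_F^2)$, which vanishes for large $m_\sigma$.

As a check, consider linear vectorlike leptons that generate a mass term $m^{LE}\phi^0(|\phi^0|^2+|\phi^+|^2)/v_0^3$, with $v_0=174$ GeV. Expanding it shows that $\sum\lambda_L\lambda_R/M_F$ equals $-2m^{LE}/v_0^2$ for the neutral scalars and $-m^{LE}/v_0^2$ for the charged one. The charged loop has weight $Q_B-Q_F=-1$ for a neutral fermion and $+3$ for a doubly charged one. Thus $\mathcal D=-k\,m^{LE}/v_0^2$ with $k=1$ or $5$, which are the known coefficients [4, 5].

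The linear model of [3] has $k=1$ and $m^{LE}/m_\mu>0$. Its leading contribution is therefore negative, opposite to the sign reported there.

### 3.2 Goldstone Bosons

**Result 2.** *For any coset, any $N$ and any flavor structure, the link fields contribute*

$$
\mathcal D_U=\frac1{f_U^2}\sum_A\eta_L^\dagger\,T^A(1+2Q)\,\hat m\,T^A\eta_R \tag{13}
$$

*to the first sum in Eq. (11). The contribution of $\Phi$ vanishes if $\mathcal M=\begin{pmatrix}M_N&\mathcal Y\\0&M_N'\end{pmatrix}$ in the basis $(L_N,E_N)$, with $\mathcal G$-invariant diagonal blocks.*

*Proof.* In the equation $Mx=b$, the hopping terms transmit a source in one direction only. It moves along the $E$ chain toward site $N$, passes through $\mathcal M^{-1}$, and returns along the $L$ chain.

For $\phi=\pi_j^A$, the source $\lambda_\phi w$ has entries in the rows $L_{j-1}$ and $E_j$. The vector $u^\dagger\lambda_\phi$ reads the columns $L_j$ and $E_{j-1}$. A source in row $L_{j-1}$ reaches neither column. A source in row $E_j$ reaches only $L_j$.

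The surviving term is therefore the product $A\mathcal M^{-1}A'=-\hat m$, with $iT^A/f_j$ inserted next to $\Delta_j$ and $-iT^A/f_j$ next to $\Delta_j'$. The generators commute with every factor except $\mathcal M^{-1}$. Summing over $j$ gives Eq. (13).

For $\Phi$, the vertex is $i[T^{\hat a},\mathcal M]/f_\Phi$. When $\mathcal M$ has the stated form, this vertex has only an $LE$ block. Since $\mathcal M^{-1}$ has no $EL$ block, the product vanishes. ∎

Suppose that $\hat m$ is a flavor matrix times one fixed tensor, up to a $\mathcal G$-invariant piece, which drops out. Then

$$
\mathcal D_U=c_0\,\frac{m}{f_U^2}, \tag{14}
$$

and $c_0$ does not depend on the spectrum. If the tensor $O$ lies in the representation $\mathbf I$, expanding $\sum_A[T^A,[T^A,O]]=C_{\mathbf I}O$ gives

$$
\sum_AT^AOT^A=\tfrac12\left(C_{\mathbf r_L}+C_{\mathbf r_R}-C_{\mathbf I}\right)O. \tag{15}
$$

Now take $SO(5)/SO(4)$, with ${\rm tr}\,T^AT^B=2\delta^{AB}$ in the $\mathbf5$. The Casimirs are $C_{\mathbf 4}=5/2$, $C_{\mathbf5}=4$, $C_{\mathbf{10}}=6$, $C_{\mathbf{14}}=10$ and $C_{\mathbf{55}}=28$. The vacuum direction is $n=(0,0,0,\sin\theta,\cos\theta)$, with $f\sin\theta=v=246$ GeV. The generator $Q_T$ rotates the 12-plane.

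For the $\mathbf5$ and $\mathbf{14}$ with $X=-1$, reflection of the second axis fixes $n$, $\eta_L$ and $\eta_R$, but reverses $Q_T$. All terms linear in $Q_T$ therefore cancel, and we may set $Q=-1$ throughout Eq. (11).

For the $\mathbf4$, one has $1+2Q=2Q_T$. The tensor $Q_TO$ lies in the $\mathbf{10}$, and $Q_T=-1/2$ on the muon. Eq. (15) then gives all entries of Table 1.

| $\mathbf r_L,\mathbf r_R$ | $\mathbf4,\mathbf4$ | $\mathbf5,\mathbf5$ | $\mathbf{14},\mathbf{14}$ | $\mathbf{14},\mathbf{14}$ | $\mathbf5,\mathbf1$ |
|---|---|---|---|---|---|
| $\mathbf I$ | $\mathbf5$ | $\mathbf{14}$ | $\mathbf{14}$ | $\mathbf{55}$ | $\mathbf5$ |
| $c_0$ | $1/2$ | $1$ | $-5$ | $4$ | $0$ |

*Table 1: The coefficient in Eq. (14), exact in $v/f$.*

### 3.3 Vector Resonances

From here on, both chains are in the $\mathbf5$ with $X=-1$. Under $SO(4)$ each multiplet splits into a singlet and a fourplet, with projectors $\Pi_{\mathbf1}=nn^T$ and $\Pi_{\mathbf4}=1-nn^T$. Bold subscripts will denote the corresponding blocks.

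With $\eta_L=(0,0,i,1,0)/\sqrt2$ and $\eta_R=(0,0,0,0,1)$, we have

$$
\eta_L^\dagger\Pi_{\mathbf1}\eta_R=-\eta_L^\dagger\Pi_{\mathbf4}\eta_R=\frac{\sin\theta\cos\theta}{\sqrt2}\equiv\kappa,\qquad m=\kappa(\hat m_{\mathbf1}-\hat m_{\mathbf4}).
$$

The sums over unbroken and broken generators are

$$
T^a\Pi_{\mathbf4}T^a=3\Pi_{\mathbf4},\quad T^a\Pi_{\mathbf1}T^a=0,\quad T^{\hat a}\Pi_{\mathbf4}T^{\hat a}=4\Pi_{\mathbf1},\quad T^{\hat a}\Pi_{\mathbf1}T^{\hat a}=\Pi_{\mathbf4}.
$$

Define $\delta=\mathcal M_{\mathbf1}-\mathcal M_{\mathbf4}$, which acts on the last site, and $h_{\mathbf{rs}}=u_{\mathbf r}^\dagger\,\chi_VS_{\mathbf s}\,\chi_V\,w_{\mathbf r}$. Eq. (11) becomes

$$
\begin{aligned}
\mathcal D=\frac{m}{f_U^2}&+\frac{\kappa}{f_\Phi^2}\left(4u_{\mathbf1}^\dagger\,\delta\,\mathcal M_{\mathbf4}^{-1}\,\delta\,w_{\mathbf1}-u_{\mathbf4}^\dagger\,\delta\,\mathcal M_{\mathbf1}^{-1}\,\delta\,w_{\mathbf4}\right)\\
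&+3\kappa\sum_{V=a}\langle4h_{\mathbf{14}}-h_{\mathbf{41}}\rangle-9\kappa\sum_{V=\rho}\langle h_{\mathbf{44}}\rangle .
\end{aligned} \tag{16}
$$

Each sum now counts one term per vector multiplet.

For $N=1$ we have $\chi_V=g_1$, $m_\rho^2=g_1^2f_1^2$ and $m_a^2=g_1^2(f_1^2+f_\Phi^2)$. Therefore

$$
\frac{g_1^2f^2}{m_\rho^2}=\zeta,\qquad \frac{g_1^2f^2}{m_a^2}=\zeta(1-\zeta). \tag{17}
$$

These ratios stay fixed when the vectors are made heavy by raising $g_1$. This is why the vectors do not decouple.

Take first a single partner multiplet, with real singlet and fourplet masses $m_1$ and $m_4$. Then $u_{\mathbf r}^\dagger=\Delta_1/m_r$ and $w_{\mathbf r}=\Delta_1'/m_r$, and Eq. (16) gives

$$
\begin{aligned}
c={}&\zeta+(1-\zeta)\frac{(m_1-m_4)(4m_4-m_1)}{m_1m_4}-\frac{9\zeta\,m_1}{m_1-m_4}\,I\!\left(\frac{m_4^2}{m_\rho^2}\right)\\
&+\frac{3\zeta(1-\zeta)}{m_1-m_4}\left[\frac{4m_4^2}{m_1}I\!\left(\frac{m_4^2}{m_a^2}\right)-\frac{m_1^2}{m_4}I\!\left(\frac{m_1^2}{m_a^2}\right)\right].
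\end{aligned} \tag{18}
$$

This is the fermion content of [9]. Integrating out $a$ generates the derivative coupling considered there. Within the deconstructed theory, Eq. (18) replaces their regulator-dependent Eq. (15).

At $\zeta=1$ the derivative coupling is absent. Writing $b=m_1/(m_1-m_4)$, the result splits as

$$
c=\underbrace{1}_{h}+\underbrace{b}_{Z}+\underbrace{2b}_{W}\ \underbrace{-\,3b\,F_0(m_4^2/m_\rho^2)}_{\rho}. \tag{19}
$$

The $h$ and $Z$ terms agree with [9]. The arXiv version of that paper finds no $W$ term, because its doubly charged loop has weight 1. The check in Sec. 3.1 requires weight 3.

Since $1<F_0<4$, the $\rho$ loop always outweighs the $W$ and $Z$ loops and has the opposite sign. For a heavy $\rho$, the answer is $1-9b$, compared with $1+b$ in [9].

### 3.4 Two Partner Multiplets

The Goldstone-symmetric version of the model in [3] has $N=1$ and two multiplets, $L$ and $E$. They couple to each other only through the Higgs field:

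$$
\mathcal M_{\mathbf4}=\begin{pmatrix}m_L&0\\0&m_E\end{pmatrix},\qquad
\mathcal M_{\mathbf1}=\begin{pmatrix}m_L&Y\\ \tilde Y&m_E\end{pmatrix},\qquad z\equiv\frac{Y\tilde Y}{m_Lm_E}. \tag{20}
$$

We take real parameters, with $m_{L},m_E>0$ and $Y\neq0$. The two equal Yukawa couplings of [3] correspond to $Y=\tilde Y\sim g_*f$. The chirality structure of [11] corresponds to $\tilde Y=0$.

Let $d=m_Lm_E(1-z)$, and define

$$
p_0=(s+m_L^2)(s+m_E^2),\qquad p=s^2+s(m_L^2+m_E^2+Y^2+\tilde Y^2)+d^2 .
$$

Dropping the common factors $\Delta_1$ and $\Delta_1'$, the ingredients of Eq. (16) are

$$
u_{\mathbf1}^\dagger=\frac{(m_E,-Y)}{d},\quad w_{\mathbf1}^T=\frac{(-Y,m_L)}d,\quad u_{\mathbf4}^\dagger=\frac{(1,0)}{m_L},\quad w_{\mathbf4}^T=\frac{(0,1)}{m_E},
$$

$$
\hat m_{\mathbf1}=\frac Yd,\qquad \hat m_{\mathbf4}=0,\qquad (S_{\mathbf1})_{LE}=\frac{sY-d\tilde Y}{p}.
$$

The matrix $S_{\mathbf4}$ is diagonal, so $h_{\mathbf{44}}=0$. The two $\Phi$ terms equal $-8z\hat m_{\mathbf1}/(1-z)$ and $+z\hat m_{\mathbf1}$. We obtain

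$$
c=\zeta-(1-\zeta)\frac{z(7+z)}{1-z}-3\zeta(1-\zeta)\,\mathcal B, \tag{21}
$$

$$
\mathcal B=m_a^2\left\langle\frac{4(2s+m_L^2+m_E^2)}{(1-z)\,p_0}+(1-z)\frac{s-d\tilde Y/Y}{p}\right\rangle. \tag{22}
$$

**Result 3.** *For all resonance masses in the model of Eq. (20):*

1. *If $\tilde Y=0$, then $-169/27<c\le1$, and every value in this interval occurs.*
2. *If $0\le z<1$ and $|\tilde Y|\le|Y|$, then $c\le\zeta\le1$.*
3. *If $z>1$, then $c\ge\zeta+(9+4\sqrt2)(1-\zeta)$.*

*Proof.* (1) The integrand of Eq. (22) lies between $0$ and $9/s$, so $0<\mathcal B<9$. The two ends are approached when $m_a$ is much lighter or much heavier than the partners. For $\zeta<1$, the coefficient $c$ therefore fills the interval $(27\zeta^2-26\zeta,\ \zeta)$. The lower end is smallest at $\zeta=13/27$, where it equals $-169/27$. At $\zeta=1$ we have $c=1$.

(2) Here $p\ge(1-z)^2p_0$. The term containing $\tilde Y/Y$ is thus at most $m_Lm_E/p_0$ in magnitude. The first term of the integrand is at least $8m_Lm_E/p_0$. Hence $\mathcal B>0$, and neither correction to $\zeta$ in Eq. (21) is positive.

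(3) Now $d<0$ and $\tilde Y/Y>0$, so $\mathcal B<0$. With $y=z-1$, we also have $z(7+z)/(z-1)=y+9+8/y\ge9+4\sqrt2$. ∎

For equal Yukawa couplings, a shift above $m_\mu^2/(16\pi^2f^2)$ therefore requires $Y^2>m_Lm_E$. This threshold comes from the mixing of the two $SO(4)$ singlets. The Goldstone symmetry ties that mixing to the Yukawa coupling, and it has no counterpart in the linear model.

### 3.5 Any Number of Sites

The upper bound for $\tilde Y=0$ survives when whole towers of resonances are added. Take one flavor and arbitrary $N$. Use Eq. (20) on the last site, with $\tilde Y=0$, $m_L=M_N$ and $m_E=M_N'$. All parameters can be made positive by rephasing the fields.

Assume that

$$
M_j^2\ge\tfrac12\left(\Delta_j^2+\Delta_{j+1}^2\right),\qquad j=1,\dots,N, \tag{23}
$$

and likewise for the primed chain. The terms $\Delta_1$ and $\Delta_{N+1}$ are omitted from this condition.

Eq. (23) holds, for example, whenever $\Delta_j\le M_j$ and $M_{j+1}\le M_j$. This describes a lepton localized toward the elementary end of a flat or warped chain. There is no condition on $Y$, $g_j$, $f_j$ or $f_\Phi$.

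**Result 4.** *Under these assumptions, $\zeta-15N\le c\le\zeta$. In particular, for every $N$,*

$$
\boxed{\ \delta a_\mu\le\frac{m_\mu^2}{16\pi^2f^2}\ } \tag{24}
$$

*Equality holds for $N=1$ and $f_\Phi=\infty$.*

*Proof.* We first express the vector loops as quadratic forms in the couplings $\chi_V(j)$, and then show that their sum has a definite sign.

Let $B$ be the mass matrix of the $L$ chain, with $B_{jj}=M_j$ and $B_{j-1,j}=-\Delta_j$. Define

$$
u_j=\prod_{i\le j}\frac{\Delta_i}{M_i},\qquad P={\rm diag}(u_j),\qquad K={\rm diag}(u_jM_j),\qquad \nabla_{jk}=\delta_{jk}-\delta_{j+1,k}.
$$

Let $\iota=(1,\dots,1)^T$, and let $\hat e$ be the unit vector on site $N$. Then $B=P^{-1}\nabla K$ and $B^{-1}\hat e=u_NK^{-1}\iota$. Primes denote the same objects built from $M_j'$ and $\Delta_j'$. The $E$ chain has mass matrix $B'^T$.

The light states have $\hat m_{\mathbf1}=Yu_Nu_N'$ and $\hat m_{\mathbf 4}=0$. Their components on the two chains are

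$$
u_{\mathbf4}=(P\iota,\,0),\qquad w_{\mathbf4}=(0,\,P'\iota),
$$

$$
u_{\mathbf1}=(P\iota,\,-\hat m_{\mathbf1}K'^{-1}\iota),\qquad w_{\mathbf1}=(-\hat m_{\mathbf1}K^{-1}\iota,\,P'\iota).
$$

Set $G=(s+BB^T)^{-1}$ and $W=PGBK^{-1}$, and regard $\chi=\chi_V$ as a column vector. The fourplet propagator does not connect the two chains, so

$$
h_{\mathbf{44}}=0,\qquad h_{\mathbf{14}}=-\hat m_{\mathbf1}\left(\chi^TW\chi+\chi^TW'\chi\right). \tag{25}
$$

In the singlet sector, the chains are joined by the rank-one block $Y\hat e\hat e^T$. Block inversion gives

$$
(S_{\mathbf1})_{LE}=\omega\,sY\,G\hat e\,\hat e^TG',\qquad \omega=\frac1{1+sY^2G_{NN}G'_{NN}}\in(0,1].
$$

Since $PG\hat e=u_NW\iota$, it follows that $h_{\mathbf{41}}=\hat m_{\mathbf1}\,\omega s\,(\chi^TW\iota)(\chi^TW'\iota)$. Eq. (16) now reads

$$
c=\zeta-3f^2\sum_{V=a}\Big\langle4\Sigma+\omega s\,(\chi^TW\iota)(\chi^TW'\iota)\Big\rangle,\qquad \Sigma\equiv\chi^T(W+W')\chi. \tag{26}
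$$

To fix the sign, use $(GB)^{-1}=sB^{-1}+B^T$. This gives

$$
W^{-1}=s\nabla^{-1}+KB^TP^{-1}.
$$

The matrix $\nabla^{-1}$ has ones on and above the diagonal, so its symmetric part is $(1+\iota\iota^T)/2$. The matrix $KB^TP^{-1}$ has diagonal entries $M_j^2$ and subdiagonal entries $-\Delta_j^2$. With $x=W^T\chi$, we find

$$
\begin{aligned}
\chi^TW\chi=x^TW^{-1}x&=\frac s2\left[|x|^2+(\iota^Tx)^2\right]+\sum_jM_j^2x_j^2-\sum_{j\ge2}\Delta_j^2x_jx_{j-1}\\
&\ge\frac s2\left[|x|^2+(\chi^TW\iota)^2\right].
\end{aligned} \tag{27}
$$

The last step uses $2x_jx_{j-1}\le x_j^2+x_{j-1}^2$ and Eq. (23).

Adding the same inequality for the primed chain gives $s\,|\chi^TW\iota|\,|\chi^TW'\iota|\le\Sigma$. The integrand in Eq. (26) thus lies between $3\Sigma$ and $5\Sigma$, with $\Sigma\ge0$. Every term in the sum lowers $c$, which proves $c\le\zeta$.

For the lower bound, Eq. (27) gives $s|x|^2/2\le x^T\chi\le|x||\chi|$. Hence $\Sigma\le4|\chi|^2/s$. Inverting the mass matrix of the broken vectors gives

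$$
\sum_{V=a}\frac{\chi_V(j)^2}{m_V^2}=R_j(1-f^2R_j)\le\frac1{4f^2},\qquad R_j=\sum_{i\le j}f_i^{-2}.
$$

Summing over the $N$ sites and using $\langle1/\tau\rangle=1$ yields $\zeta-c\le3\cdot5\cdot4\cdot N/4=15N$. ∎

Composite $U(1)_X$ vectors can be included in the same way. The singlets form one bidiagonal chain of length $2N$, with its own matrix $W$. By Eq. (11), these vectors add

$$
-\sum_jf_{X,j}^{-2}-3\sum_V\langle\chi^TW\chi\rangle
$$

to $\mathcal D/m$, where $f_{X,j}$ are their link decay constants. This is negative whenever Eq. (23) also holds with $\Delta_{N+1}=\Delta'_{N+1}=Y$. Eq. (24) then remains valid.

## 4 Constraints

### 4.1 Higgs and $Z$ Couplings

In these models, the Higgs couplings to weak bosons and to muons depend only on $\xi=v^2/f^2$ [14]. Relative to the SM, they are $\kappa_V=\sqrt{1-\xi}$ and $\kappa_\mu=(1-2\xi)/\sqrt{1-\xi}$. Eq. (24) is therefore a relation between observables,

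$$
\delta a_\mu\le1.17\times10^{-9}\,(1-\kappa_V^2). \tag{28}
$$

Even at $\xi=1$, this lies below $1.33\times10^{-9}$, the lower $2\sigma$ edge of the 2021 excess. At $f\ge1$ TeV it is at least 35 times smaller than the central value.

The shifts of the $Z\mu\mu$ couplings are quadratic in the elementary mixings. These mixings cancel from $c$ in Eqs. (18), (21) and (26), so adjusting them cannot evade the bounds at this order.

### 4.2 Flavor and CP

For anarchic flavor, $\mathcal D$ and $m$ are generically misaligned. Power counting then requires $f\gtrsim26$ TeV from $\mu\to e\gamma$ and $f\gtrsim180$ TeV from the electron EDM [15]. Alignment is usually obtained from a flavor symmetry of the strong sector [7, 15]. Eq. (16) gives two cases that need no such symmetry.

First, take $N=1$ and $f_\Phi=\infty$, and let $L$ and $E$ mix only through their singlets. The blocks in Eq. (20) may now be arbitrary complex flavor matrices. The $\Phi$ and $a$ terms are absent, and $h_{\mathbf{44}}=0$. Hence

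$$
\mathcal D=\frac{m}{f^2} \tag{29}
$$

for all partner and $\rho$ masses. At our order, $\mu\to e\gamma$ and all lepton EDMs vanish, and $c=1$ for each lepton.

Second, take any $N$, with $\mathcal M$ triangular as in Result 2. Only the vector averages can then be misaligned. Let $M_{\min}$ be the lightest partner mass. Let $\epsilon_{Li}$ and $\epsilon_{Rj}$ bound the norms of the composite parts of $u_{\mathbf r}$ and $w_{\mathbf r}$. Since $\|S\|\le1/M_{\min}$ and $\sum_V\chi_V(j)^2\le g_j^2$ in each tower, the Cauchy–Schwarz inequality gives

$$
\left|\Big(\mathcal D-\frac m{f_U^2}\Big)_{ij}\right|\le24\,\kappa\,g_{\max}^2\,\frac{\epsilon_{Li}\epsilon_{Rj}}{M_{\min}}. \tag{30}
$$

For partners of a common mass scale $M$, the generic size of the dipole is $\kappa\,\epsilon_{Li}\epsilon_{Rj}M/f^2$. The relative misalignment thus falls as $(g_{\max}f/M)^2$.

For a non-Goldstone Higgs, a similar heavy-partner alignment appears in the analysis of [7]. The use of a single invariant to obtain alignment goes back to Agashe and Contino [16], who applied it to tree-level Higgs couplings.

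Electroweak loops, higher orders in the mixings and two-loop terms are not aligned in general. Eq. (29) removes the leading flavor-violating dipole, but it does not by itself make anarchic leptons viable at $f\sim1$ TeV.

## 5 Numerical Results

Table 2 evaluates Eq. (21) at points where the integrals are elementary. For $m_a$ far above the partner masses, $\mathcal B\to8/(1-z)+1-z$. For $\tilde Y=0$ and $Y\ll m_L=m_E=m_a$, one finds $\mathcal B=17/6$.

The last column uses the 95% interval from Eq. (2), which is $-85<10^{11}\delta a_\mu<161$.

| Yukawa terms | $\zeta$ | Spectrum | $c$ | $10^{11}\delta a_\mu$ at $f=1$ TeV | Lower limit on $f$ |
|---|---|---|---|---|---|
| any | $1$ | any | $1$ | $7.1$ | none |
| $\tilde Y=0$ | $1/2$ | $Y\ll m_L=m_E=m_a$ | $-13/8$ | $-11.5$ | 0.37 TeV |
| $\tilde Y=0$ | $13/27$ | heavy $a$ | $-169/27$ | $-44$ | 0.72 TeV |
| $Y=\tilde Y,\ z=1/2$ | $1/2$ | heavy $a$ | $-125/8$ | $-110$ | 1.14 TeV |
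| $Y=\tilde Y,\ z=9$ | $1/2$ | heavy $a$ | $65/4$ | $115$ | 0.84 TeV |

*Table 2: One-loop values in the model of Eq. (20).*

Three points follow from these values.

- With one composite site, $\tilde Y=0$ and $f\ge1$ TeV, the whole range is $-45<10^{11}\delta a_\mu\le7.1$. It is compatible with Eq. (2).
- With equal Yukawa couplings, $a_\mu$ can already probe $f$ around 1 TeV. Since $c$ depends only on mass ratios, these limits do not weaken when all resonance masses are raised together at fixed decay constants.
- The hypotheses behind Eq. (24) matter. Larger positive values occur for $z>1$, as in the last row. They can also occur when the singlet and fourplet contributions to the muon mass nearly cancel, as in Eq. (18) near $m_1=m_4$.

## 6 Conclusion

We have obtained the full one-loop lepton dipole matrix of deconstructed Goldstone Higgs models, at leading order in the elementary couplings. It is the sum of a Goldstone term and an average of tree-level fermion propagators. The link-field part is fixed by group theory and the mass tensor $\hat m$. The vector resonances contribute at the same order and cannot be dropped.

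For $SO(5)/SO(4)$ with partners in the $\mathbf5$ and one Higgs Yukawa term, no tower obeying Eq. (23) raises $\delta a_\mu$ above $m_\mu^2/(16\pi^2f^2)$. For the Goldstone-symmetric version of the model in [3], exceeding this value requires $Y^2>m_Lm_E$.

These statements apply to the Lagrangian of Sec. 2. A strongly coupled completion may add local dipole operators of comparable size [9], which no low-energy calculation can fix. We have not computed two-loop corrections or revisited the collider projections of [3].
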